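# Coincidence of the Pettis and McShane integrals in weakly Lindelöf determined spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Plebanek and Rodríguez constructed a reflexive space carrying a scalarly null function that is not McShane integrable. We show that, over a suitable Radon measure, every weakly Lindelöf determined space carries such a function unless it embeds into a Hilbert generated space. This is the converse of a theorem of Deville and Rodríguez. For Lebesgue measure on $[0,1]$, the converse holds after adding strongly compact many random reals and fails under $V=L$. Hence an open problem on Eberlein compacta is independent of ZFC, relative to a strongly compact cardinal. In ZFC we obtain counterexamples on $[0,1]$ for a class of spaces that includes one with the Banach–Saks property.

## 1. Introduction

Banach spaces are real, and $\lambda$ is Lebesgue measure on $[0,1]$. A function $f$ into $X$ is *scalarly null* if $x^*f=0$ almost everywhere for each $x^*\in X^*$. Such a function is Pettis integrable.

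We call $X$ *SHG* if it is a subspace of a Hilbert generated space. SHG spaces and weakly compactly generated (WCG) spaces are weakly Lindelöf determined (WLD). Following [Ro], let $\mathcal U$ be the class of spaces $X$ such that every Pettis integrable $f:[0,1]\to X$ is McShane integrable.

### Previous results

Di Piazza and Preiss [DP] proved that super-reflexive spaces and the spaces $c_0(\Gamma)$ belong to $\mathcal U$. Deville and Rodríguez [DR] extended this to all SHG spaces and all quasi-Radon probability spaces.

In the other direction, the main theorem of Avilés, Plebanek and Rodríguez [APR] gives a WCG space, and even a reflexive one, with a scalarly null function on $[0,1]$ that is not McShane integrable. Fabian [Fa] developed their method, which enlarges a given non-uniform Eberlein compact to obtain a counterexample over the larger compact. He also examined natural scalarly null functions for several classical compacta $K$. The following question is recorded as open in [Ro, §3.3].

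> **Problem.** Is there an Eberlein compact $K$, not uniform Eberlein, such that $C(K)\in\mathcal U$?

### New results

The first theorem replaces the existence of a counterexample by a characterization.

**Theorem A (ZFC).** *For a WLD space $X$ of density $\kappa$, the following are equivalent.*

1. *$X$ is SHG.*
2. *Every Pettis integrable $X$-valued function on a quasi-Radon probability space is McShane integrable.*
3. *Every bounded scalarly null $f:[0,1]^\kappa\to X$ is McShane integrable for the product measure.*

To state the result for $[0,1]$ we need some terminology. A *family on $\Gamma$* is a nonempty collection $\mathcal F$ of finite subsets of $\Gamma$ that is closed under taking subsets.

- A set $A\subset\Gamma$ is *bounded* if $\sup\{|F|:F\in\mathcal F,\ F\subset A\}<\infty$. The family is *$\sigma$-bounded* if $\Gamma$ is a countable union of bounded sets.
- The family is *compact* if it is closed in $2^\Gamma$. Equivalently, no infinite set has all its finite subsets in $\mathcal F$. It is then an Eberlein compact.
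- If $\Gamma$ is metrizable, the family is *open* if the distinct points $\gamma_1,\dots,\gamma_n$ of any member have neighbourhoods $V_1,\dots,V_n$ such that $\{\gamma'_1,\dots,\gamma'_n\}\in\mathcal F$ whenever $\gamma'_i\in V_i$ for all $i$.

We say that $X$ *realizes* $\mathcal F$ if there are uniformly bounded vectors $(x_\gamma)_{\gamma\in\Gamma}$ in $X$ and $\theta>0$ such that:

- **(R1)** $\{\gamma:x^*(x_\gamma)\neq0\}$ is countable for every $x^*\in X^*$;
- **(R2)** for each $F\in\mathcal F$ there is $x^*\in B_{X^*}$ with $x^*(x_\gamma)\ge\theta$ for all $\gamma\in F$.

**Theorem B (ZFC).** *If $X$ realizes an open, non-$\sigma$-bounded family on an analytic subset of a Polish space, then some bounded scalarly null $f:[0,1]\to X$ is not McShane integrable. In particular:*

1. *For a compact open family $\mathcal F$ on an analytic set, $C(\mathcal F)\in\mathcal U$ if and only if $\mathcal F$ is uniform Eberlein.*
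2. *Such an $f$ exists for $X=C(K)$, where $K$ is the Benyamini–Starbird compact or Talagrand's compact (see §4).*
3. *Such an $f$ exists for a space $X$ with the Banach–Saks property.*

The Banach–Saks property lies strictly between super-reflexivity and reflexivity. Thus part 3 directly strengthens the reflexive example of [APR].

**Theorem C.** *Let $\kappa=\kappa^{\aleph_0}$ be a regular uncountable cardinal, and add $\kappa$ random reals, so that $\mathfrak c=\kappa$. In the extension, a WLD space of density less than $\mathfrak c$ belongs to $\mathcal U$ if and only if it is SHG. If $\kappa$ is strongly compact in the ground model, this equivalence holds for all WLD spaces.*

**Theorem D.** *If $V=L$, there is an Eberlein compact $K$ of weight $\aleph_1=\mathfrak c$, not uniform Eberlein, with $C(K)\in\mathcal U$.*

Consequently, **the Problem is independent of ZFC**, provided a strongly compact cardinal is consistent. Its restriction to weight $\aleph_1$ is independent without large cardinals: take $\kappa=\aleph_2$ over a model of GCH. We do not decide whether a large cardinal is necessary for the unrestricted statement.

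Under MA+¬CH the Problem has a positive answer for a trivial reason: scalarly null functions into spaces of density $\aleph_1$ vanish almost everywhere. Theorem D shows that a positive answer is also compatible with GCH.

## 2. Preliminaries

Let $(\Omega,\mu)$ be a quasi-Radon probability space. A *gauge* assigns to each $t\in\Omega$ an open neighbourhood $\delta(t)$. We use the form of Fremlin's definition [Fr1] given in [APR]. A function $f$ is *McShane integrable*, with integral $x$, if for every $\varepsilon>0$ there are a gauge $\delta$ and $\eta>0$ such that
$$\Big\|\sum_i\mu(E_i)f(t_i)-x\Big\|\le\varepsilon$$
whenever $E_i\subset\delta(t_i)$ are finitely many disjoint measurable sets with $\mu(\bigcup_iE_i)\ge1-\eta$. In that case $f$ is Pettis integrable with the same integral.

We use the following known facts.

**(F1)** The implication (1)⇒(2) of Theorem A holds [DR].

**(F2)** A WLD space has a linearly dense subset of its unit ball satisfying (R1). Moreover, suppose that $D\subset B_X$ is linearly dense and that, for each $\theta>0$, one can write $D=\bigcup_nD_n$ with
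$$|\{x\in D_n:|x^*(x)|>\theta\}|<n\qquad(n\ge1,\ x^*\in B_{X^*}).$$
Then $X$ is SHG. See [FGMZ], in particular Theorem 6, or [HMVZ, Chapters 5 and 6].

**(F3)** A compact $K$ is Eberlein if and only if $C(K)$ is WCG. It is uniform Eberlein if and only if $C(K)$ is SHG [HMVZ, Chapter 6].

**(F4)** A Pettis integrable function from $[0,1]$ into a WCG space is the sum of a scalarly null function and a strongly measurable Pettis integrable function (see [Ed]). The latter is McShane integrable [Go]. So for WCG spaces, membership in $\mathcal U$ can be tested on scalarly null functions.

**Lemma 2.1.** *(a) A WLD space of density $\kappa$ that is not SHG realizes a non-$\sigma$-bounded family on $\kappa$.*

*(b) If $\mathcal F$ is a compact family, then $C(\mathcal F)$ realizes $\mathcal F$ by the functions $\pi_\gamma(F)=1_F(\gamma)$.*

*Proof.* (a) Take a linearly dense $(x_\gamma)_{\gamma<\kappa}$ in $B_X$ satisfying (R1). Let $\mathcal F_\theta$ consist of the finite sets $F$ admitting a functional as in (R2).

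If $A$ is bounded for $\mathcal F_\theta$, with bound $b$, then $|\{\gamma\in A:|x^*(x_\gamma)|>\theta\}|\le2b$ for every $x^*\in B_{X^*}$. If every $\mathcal F_\theta$ were $\sigma$-bounded, we could renumber the pieces, inserting empty ones, and conclude from (F2) that $X$ is SHG.

(b) A sequence of functions $\pi_\gamma$ with distinct indices is bounded and pointwise null, hence weakly null. This gives (R1). Evaluation at $F$ gives (R2). ∎

For sets $(U_\gamma)$, write $U_F=\bigcup_{\gamma\in F}U_\gamma$. We say that pairwise disjoint null sets $(N_\gamma)_{\gamma\in\Gamma}$ *fill $\Omega$ along $\mathcal F$* if
$$\sup_{F\in\mathcal F}\mu(U_F)=1\quad\text{for every choice of open sets }U_\gamma\supset N_\gamma .$$
This notion and the next lemma are variants of the MC-filling criterion of [APR, §3].

**Lemma 2.2.** *Suppose that $(x_\gamma)$ realizes $\mathcal F$ and that $(N_\gamma)$ fills $\Omega$ along $\mathcal F$. Put $f=x_\gamma$ on $N_\gamma$, and $f=0$ elsewhere. Then $f$ is bounded, scalarly null, and not McShane integrable.*

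*Proof.* By (R1), $f$ is scalarly null, so its only possible integral is $0$. Fix a gauge $\delta$ and $\eta>0$, and put $U_\gamma=\bigcup_{t\in N_\gamma}\delta(t)$. Choose $F\in\mathcal F$ with $\mu(U_F)>1/2$, and take $x^*$ as in (R2).

By $\tau$-additivity there are $t_1,\dots,t_p\in\bigcup_{\gamma\in F}N_\gamma$ with $\mu(\bigcup_{i\le p}\delta(t_i))>1/2$. Since $\{x^*f=0\}$ is conull, it likewise contains points $t_{p+1},\dots,t_q$ with $\mu(\bigcup_{i\le q}\delta(t_i))\ge1-\eta$. For $E_i=\delta(t_i)\setminus\bigcup_{j<i}\delta(t_j)$ we get
$$\Big\|\sum_{i\le q}\mu(E_i)f(t_i)\Big\|\ge\sum_{i\le p}\mu(E_i)\,x^*f(t_i)>\theta/2 .$$
Thus $f$ is not McShane integrable. ∎

## 3. Proof of Theorem A

By Kakutani's theorem, the completed product measure $\mu$ on a cube $[0,1]^\Gamma$ is Radon [Fr2, 416U]. Every set of positive measure contains a set of positive measure determined by countably many coordinates. Hence $(0,1]^\Gamma$ has outer measure one.

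The null sets in the next proposition resemble those used for a different purpose in [APR, §5].

**Proposition 3.1.** *The sets*
$$N_\gamma=\{t\in[0,1]^\Gamma:\ t(\gamma)=0,\ \ t(\beta)>0\text{ for all }\beta\ne\gamma\}$$
*fill $[0,1]^\Gamma$ along every non-$\sigma$-bounded family $\mathcal F$ on $\Gamma$.*

*Proof.* These sets are disjoint and null. Let $U_\gamma\supset N_\gamma$ be open, and fix an integer $k\ge2$.

Write the cube as $[0,1]\times[0,1]^{\Gamma\setminus\{\gamma\}}$. The section $\{s:(0,s)\in U_\gamma\}$ is open and contains $(0,1]^{\Gamma\setminus\{\gamma\}}$, so it has measure one. Choose a compact subset $L_\gamma$ of this section with measure at least $1-k^{-2}$. By compactness there is an integer $n(\gamma)\ge1$ with
$$[0,1/n(\gamma)]\times L_\gamma\subset U_\gamma .$$

Some fibre $\{\gamma:n(\gamma)=n\}$ is unbounded, so it contains a set $F\in\mathcal F$ with $|F|=kn$. The events $B_\gamma=\{t:t(\gamma)\le1/n\}$, $\gamma\in F$, are independent, and $\mu(B_\gamma\setminus U_\gamma)\le1/(nk^2)$. Therefore
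$$\mu(U_F)\ge1-\Big(1-\frac1n\Big)^{kn}-\frac{kn}{nk^2}\ge1-e^{-k}-\frac1k .$$
Since $k$ is arbitrary, the proposition follows. ∎

In Theorem A, (1)⇒(2) is (F1), and (2)⇒(3) is immediate. If (1) fails, then (3) fails by Lemma 2.1(a), Proposition 3.1 and Lemma 2.2. ∎

## 4. Proof of Theorem B

Let $\Delta=\prod_{n\ge0}\{0,\dots,n\}$. A *node* is a finite initial segment $s=\sigma|n$ of a point $\sigma\in\Delta$. It has length $|s|=n$ and $n+1$ immediate successors $s^\frown i$. Let $S$ be the set of nodes, and let $[s]\subset\Delta$ be the cylinder determined by $s$.

A *fan at $s$* is a subset of $[s]$ meeting each $[s^\frown i]$ in at most one point. Let $\mathcal B$ be the family of all fans.

This family is open. It is compact, because two distinct points of a fan determine its node and hence bound its size. It is not $\sigma$-bounded: by Baire's theorem, some member of any countable cover of $\Delta$ is dense in a cylinder, and so contains arbitrarily large fans. We use the Benyamini–Starbird compact [BS] in the form $\mathcal B$.

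### 4.1. Filling the interval along fans

We attach a countable record to each possible choice of neighbourhoods, and then diagonalize against all records using Bernstein sets. This kind of guessing is in the spirit of Shelah's black boxes.

**Proposition 4.1.** *There is an injection $\tau:\Delta\to[0,1]$ such that the singletons $\{\tau(\sigma)\}$ fill $[0,1]$ along $\mathcal B$.*

*Proof.* **Construction.** Let $\mathcal W$ be the countable collection of finite unions of sets $(p,q)\cap[0,1]$ with $p,q$ rational, including $\emptyset$. For $R\subset S\times\mathcal W$ and $\sigma\in\Delta$, put
$$h(R,\sigma)=\limsup_{n\to\infty}\ \sup\{\lambda(W):(\sigma|n,W)\in R\},$$
with the convention $\sup\emptyset=-1$.

Suppose $0\le h(R,\sigma)<1$. By weak compactness in $L^2[0,1]$, we can fix integers $n_1<n_2<\cdots$, sets $W_k$ and a function $w$, all depending on $(R,\sigma)$, such that
$$(\sigma|n_k,W_k)\in R,\qquad\lambda(W_k)\to h(R,\sigma),\qquad1-1_{W_k}\to w\ \text{ weakly}.\tag{1}$$
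Then $w\ge0$ and $\int w\,d\lambda=1-h(R,\sigma)>0$. Let $Z(R,\sigma)$ be the support of the measure $w\,d\lambda$. It is closed and has positive measure, so it has cardinality $\mathfrak c$. For all other pairs, put $Z(R,\sigma)=[0,1]$.

There are $\mathfrak c$ subsets $R$ of $S\times\mathcal W$. Partition $\Delta$ into Bernstein sets $\Delta_R$ indexed by them, so that each $\Delta_R$ meets every nonempty perfect set. By a recursion of length $\mathfrak c$, choose pairwise distinct points
$$\tau(\sigma)\in Z(R,\sigma)\qquad(\sigma\in\Delta_R).$$

**Verification.** Let $U_\sigma$ be open neighbourhoods of the points $\tau(\sigma)$. Shrinking them, we may assume $U_\sigma\in\mathcal W$. Put
$$a(s)=\sup\{\lambda(U_F):F\in\mathcal B,\ F\subset[s]\},\qquad a(\sigma)=\lim_na(\sigma|n).$$
The limit exists because the sequence is nonincreasing. Suppose, for a contradiction, that $a(\emptyset)<1$. Define the record
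$$R=\{(u^\frown i,\,U_F):\ u^\frown i\in S,\ F\text{ is a fan at }u,\ F\cap[u^\frown i]=\emptyset\}.$$

For $m\ge1$, let $G_m$ be the union of those cylinders $[v]$ for which $|v|\ge m$ and some $(v,W)\in R$ satisfies $\lambda(W)>a(v)-2/m$. We claim that the open set $G_m$ is dense.

Take a node $s$ with $|s|\ge m$, and a fan $F\subset[s]$ with $\lambda(U_F)>a(s)-1/m$. It is a fan at some node $u$ extending $s$; if $|F|\le1$, take $u=s$. Enlarging $F$, we may assume that $|F|=|u|+1>m$.

The sets $U_\rho\setminus U_{F\setminus\{\rho\}}$, $\rho\in F$, are disjoint, so one of them has measure less than $1/m$. For that $\rho$, put $v=\rho|(|u|+1)$ and $W=U_{F\setminus\{\rho\}}$. Then $(v,W)\in R$ and
$$\lambda(W)>a(s)-2/m\ge a(v)-2/m.$$
So $[v]\subset[s]\cap G_m$, which proves the claim.

The dense $G_\delta$ set $\bigcap_mG_m$ contains a nonempty perfect set. We can therefore choose $\sigma\in\Delta_R\cap\bigcap_mG_m$. By the definitions of $G_m$ and $R$,
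$$0\le a(\sigma)\le h(R,\sigma)\le a(\emptyset)<1.\tag{2}$$

Consider the objects fixed in (1) for this pair $(R,\sigma)$. We have $W_k=U_{F_k}$, where $F_k$ is a fan at $\sigma|(n_k-1)$ that misses $[\sigma|n_k]$. Thus $F_k\cup\{\sigma\}$ is a fan at the same node, and
$$a\big(\sigma|(n_k-1)\big)\ge\lambda(W_k)+\int_{U_\sigma}(1-1_{W_k})\,d\lambda .$$
Letting $k\to\infty$ gives
$$a(\sigma)\ge h(R,\sigma)+\int_{U_\sigma}w\,d\lambda .$$
The integral is positive, since the open set $U_\sigma$ contains the point $\tau(\sigma)$ of the support of $w\,d\lambda$. This contradicts (2). ∎

### 4.2. Open families

**Lemma 4.2.** *If $\mathcal F$ is an open, non-$\sigma$-bounded family on an analytic set $\Gamma$, there is an injection $j:\Delta\to\Gamma$ mapping every fan to a member of $\mathcal F$.*

*Proof.* Let $\varphi$ be a continuous map of a complete separable metric space onto $\Gamma$. Remove from its domain all open sets whose images are countable unions of bounded sets. By the Lindelöf property, the image of the removed set is itself a countable union of bounded sets. Hence the remaining closed set $Q$ is nonempty, and every nonempty relatively open subset of $Q$ has unbounded image.

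We construct nonempty relatively open sets $O_s\subset Q$, starting with $O_\emptyset=Q$. Given $O_s$ with $|s|=n$, choose a member of $\mathcal F$ with $n+1$ points inside $\varphi(O_s)$. Take disjoint open neighbourhoods $V_0,\dots,V_n$ of these points witnessing openness of $\mathcal F$. Choose $O_{s^\frown i}$ of diameter at most $2^{-n}$, with closure contained in $O_s\cap\varphi^{-1}(V_i)$.

Let $j(\sigma)$ be the image under $\varphi$ of the unique point of $\bigcap_nO_{\sigma|n}$. Disjointness of the sets $V_i$ makes $j$ injective. A fan at $s$ is mapped into $\bigcup_iV_i$ with at most one point in each $V_i$, so its image belongs to $\mathcal F$. ∎

A space realizing such an $\mathcal F$ therefore realizes $\mathcal B$. Proposition 4.1 and Lemma 2.2 now give the main assertion of Theorem B.

For part 1, Lemma 2.1(b) shows that $C(\mathcal F)\in\mathcal U$ forces $\mathcal F$ to be $\sigma$-bounded. Partition $\Gamma$ into sets $\Gamma_n$ with bounds $b_n\ge1$. The map
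$$F\mapsto\sum_n2^{-n}b_n^{-1}1_{F\cap\Gamma_n}\in\ell_2(\Gamma)$$
is injective, bounded and coordinatewise continuous, hence weakly continuous. So $\mathcal F$ is uniform Eberlein. The converse follows from (F1) and (F3).

For part 2, $C(\mathcal B)$ realizes $\mathcal B$. Talagrand's compact [Ta] consists of the sets $A\subset\omega^\omega$ in which all pairs of distinct points first differ at the same coordinate. The map $A\mapsto A\cap\Delta$ retracts it onto $\mathcal B$, so its space of continuous functions contains $C(\mathcal B)$.

### 4.3. The Banach–Saks property

An operator $T$ is *Banach–Saks* if every bounded sequence has a subsequence whose images under $T$ have norm convergent arithmetic means. A space has the Banach–Saks property if its identity is such an operator. Beauzamy [Be] proved that every Banach–Saks operator factors through a space with the Banach–Saks property.

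**Lemma 4.3.** *The operator $T:\ell_1(\Delta)\to C(\mathcal B)$ given by $Te_\sigma=\pi_\sigma$ is Banach–Saks.*

*Proof.* By a gliding hump argument, a bounded sequence in $\ell_1(\Delta)$ has a subsequence of the form $y+z_l+r_l$. Here $\|r_l\|_1\to0$, and the $z_l$ are bounded with pairwise disjoint finite supports $A_l$. By scaling, assume $\|z_l\|_1\le1$.

Regard $m_l=|z_l|$ as a measure on the compact metrizable space $\Delta$. Passing to a subsequence, assume that $m_l$ converges weak* to a measure $m$ of mass at most one. Cylinders are clopen, so $m_l([s])\to m([s])$ for every $s$. We can therefore choose recursively a further subsequence and integers $n_1<n_2<\cdots$ such that:

- distinct points of $A_1\cup\dots\cup A_k$ have distinct initial segments of length $n_k$;
- $\sum_{|s|=n_k}|m_{k+1}([s])-m([s])|\le2^{-k}$.

By the triangle inequality, $\sum_{|s|=n_k}|m_l([s])-m([s])|\le2^{1-l}$ whenever $l>k$.

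We claim that $\sum_lm_l(F)\le4$ for every fan $F$. This is clear if $F$ has at most one point in $\bigcup_lA_l$. Otherwise, let $k$ be least with $|F\cap(A_1\cup\dots\cup A_k)|\ge2$. Then $\sum_{l\le k}m_l(F)\le2$.

All pairs of points of $F$ first differ at the same coordinate. Hence the nodes $\sigma|n_k$, $\sigma\in F$, are distinct, and
$$\sum_{l>k}m_l(F)\le\sum_{l>k}\ \sum_{\sigma\in F\cap A_l}m_l([\sigma|n_k])\le\sum_{\sigma\in F}m([\sigma|n_k])+\sum_{l>k}2^{1-l}\le2 .$$

This proves the claim. It follows that $\|\sum_{l\le p}Tz_l\|\le4$ for every $p$. So the arithmetic means of $T(y+z_l+r_l)$ converge to $Ty$. ∎

Factor $T=JA$ through a space $Y$ with the Banach–Saks property. This property passes to quotients, so we may assume that $J:Y\to C(\mathcal B)$ is injective. Since $Y$ is reflexive, $J^*$ has norm dense range.

The vectors $Ae_\sigma$ satisfy (R1) for functionals in the range of $J^*$, and hence for all functionals. They satisfy (R2) with $\theta=1/\|J\|$, using the functionals $y\mapsto(Jy)(F)/\|J\|$. Thus $Y$ realizes $\mathcal B$, which proves part 3. ∎

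## 5. Proof of Theorem C

Let $V[G]$ be the extension by the measure algebra of the product probability $P$ on $[0,1]^\kappa$. We use the following standard facts (see [Ku]).

- The forcing is ccc, and every Boolean value depends on countably many coordinates.
- Names for integers correspond to integer-valued measurable functions.
- For $J\subset\kappa$ in $V$, the model $V[G]$ is an extension of $V[G|J]$ by the measure algebra of $[0,1]^{\kappa\setminus J}$.

**Proposition 5.1.** *In $V[G]$, let $\mathcal F$ be a non-$\sigma$-bounded family on a set $\Gamma$ with $|\Gamma|<\kappa$. Then there are distinct points $r_\gamma$ whose singletons fill $[0,1]$ along $\mathcal F$.*

*Proof.* We may take $\Gamma$ to be a cardinal below $\kappa$. Fix a name $\dot{\mathcal F}$. The Boolean values of the statements $F\in\dot{\mathcal F}$ together depend on a set $J$ of fewer than $\kappa$ coordinates. Replacing $V$ by $V[G|J]$ and relabelling the remaining coordinates, we may assume $\mathcal F\in V$. The family is not $\sigma$-bounded in $V$, since a witnessing partition would persist in $V[G]$.

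Let $r_\gamma$ be the generic real at coordinate $\gamma$. These reals are distinct and irrational. Write $I_n(r)$ for the open dyadic interval of length $2^{-n}$ containing an irrational $r$.

Suppose that the singletons $\{r_\gamma\}$ do not fill $[0,1]$. Shrink the witnessing neighbourhoods to dyadic intervals and pass to names. We obtain, in $V$, a rational $\varepsilon\in(0,1/2)$, a measurable set $B$ with $p=P(B)>0$, and measurable functions $n_\gamma:[0,1]^\kappa\to\omega$ such that, for each $F\in\mathcal F$,
$$\lambda\Big(\bigcup_{\gamma\in F}I_{n_\gamma(x)}(x(\gamma))\Big)\le1-2\varepsilon\quad\text{for almost every }x\in B.\tag{3}$$

Work in $V$. Choose integers $m(\gamma)$ with $P(n_\gamma>m(\gamma))<\varepsilon p/2$. For some $m$, the fibre $\{\gamma:m(\gamma)=m\}$ contains arbitrarily large sets $F\in\mathcal F$. For such an $F$, consider two events:

- $n_\gamma(x)\le m$ for at least $(1-\varepsilon)|F|$ indices $\gamma\in F$;
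- each dyadic interval of length $2^{-m}$ contains at most $(1+\varepsilon)2^{-m}|F|$ of the points $x(\gamma)$, $\gamma\in F$.

The first has probability greater than $1-p/2$ by Markov's inequality. So does the second when $|F|$ is large, by the weak law of large numbers. Both therefore hold on a subset of $B$ of positive measure.

On that subset, the points $x(\gamma)$ with $\gamma\in F$ and $n_\gamma(x)\le m$ occupy at least $2^m(1-\varepsilon)/(1+\varepsilon)$ dyadic intervals of length $2^{-m}$. All these intervals lie in the union in (3). That union thus has measure at least $(1-\varepsilon)/(1+\varepsilon)>1-2\varepsilon$, a contradiction. ∎

The next argument adapts Solovay's averaging over a complete ultrafilter [So].

**Proposition 5.2.** *Suppose $\kappa$ is strongly compact in $V$. In $V[G]$, every non-$\sigma$-bounded family has a non-$\sigma$-bounded restriction to a set of cardinality less than $\kappa$.*

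*Proof.* Suppose a condition forces that $\dot{\mathcal F}$ is a family on a cardinal $\Gamma\ge\kappa$ and that all such restrictions are $\sigma$-bounded. We show that it forces $\dot{\mathcal F}$ to be $\sigma$-bounded. Replace $P$ by its normalized restriction to this condition. For finite $F\subset\Gamma$, let $B_F$ represent the Boolean value of $F\in\dot{\mathcal F}$.

First note a normalization. Suppose a set $a$ is partitioned into bounded sets $a_1,a_2,\dots$ with integer bounds $b_j\ge1$. Define $c=b_1+\dots+b_j$ on $a_j$. Then every member of the family contained in $a$ has at most $n$ points where $c\le n$.

Work in $V$ and put $I=[\Gamma]^{<\kappa}$. By this observation and the maximum principle, for each $a\in I$ there are measurable functions $c_{a,\gamma}$, $\gamma\in a$, with values in $\omega$, such that
$$\sum_{\gamma\in F}1_{\{c_{a,\gamma}\le n\}}\le n\quad\text{a.e. on }B_F\qquad(F\subset a\text{ finite},\ n\in\omega).$$

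By strong compactness there is a countably complete ultrafilter $\mathcal D$ on $I$ containing $\{a:\gamma\in a\}$ for every $\gamma$. Let $h_{\gamma,n}$ be the weak limit in $L^2(P)$, along $\mathcal D$, of the functions $1_{\{c_{a,\gamma}\le n\}}$. Then $0\le h_{\gamma,n}\le h_{\gamma,n+1}\le1$, and for every finite $F\subset\Gamma$,
$$\sum_{\gamma\in F}h_{\gamma,n}\le n\quad\text{a.e. on }B_F.\tag{4}$$

Fix $\gamma$ and $\varepsilon>0$. For each $a\ni\gamma$, some $n$ satisfies $P(c_{a,\gamma}\le n)>1-\varepsilon$. By countable completeness, one $n$ works for $\mathcal D$-almost all $a$, and then $\int h_{\gamma,n}\,dP\ge1-\varepsilon$. Hence $h_{\gamma,n}\uparrow1$ almost everywhere.

The functions $c_\gamma=\min\{n:h_{\gamma,n}\ge1/2\}$ are thus finite almost everywhere, and together they name a map $\Gamma\to\omega$. By (4), it is forced that each member of $\dot{\mathcal F}$ has at most $2n$ points in the $n$th fibre of this map. So $\dot{\mathcal F}$ is forced to be $\sigma$-bounded. ∎

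To prove Theorem C, work in $V[G]$ and let $X$ be WLD but not SHG. By Lemma 2.1(a), it realizes a non-$\sigma$-bounded family on $\operatorname{dens}X$. If this density is less than $\kappa$, then $X\notin\mathcal U$ by Proposition 5.1 and Lemma 2.2. If $\kappa$ was strongly compact, Proposition 5.2 lets us first restrict the family to a set of size less than $\kappa$, whatever the density. The converse is (F1). ∎

## 6. Proof of Theorem D

Assume $V=L$. We need a standard guessing principle, related to Devlin's $\diamondsuit^\sharp$ [De], and include its proof.

**Lemma 6.1.** *There are countable sets $\mathcal M_\alpha$, $\alpha<\omega_1$, such that:*

1. *for each $e:\omega_1\times\omega\to\omega$, we have $e|(\alpha\times\omega)\in\mathcal M_\alpha$ for all $\alpha$ in a closed unbounded set;*
2. *each $p\in H(\omega_2)$ belongs to a countable $M\prec H(\omega_2)$ whose transitive collapse is $\mathcal M_\alpha$, where $\alpha=M\cap\omega_1$.*

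*Proof.* Let $\mathrm{ZF}^-$ denote ZF without Power Set. Let $\mathcal M_\alpha$ be the union of all $L_\beta\models\mathrm{ZF}^-$ in which $\alpha$ is the first uncountable ordinal. These $\beta$ are bounded below $\omega_1$, because $\alpha$ becomes countable at a countable level of $L$. So $\mathcal M_\alpha$ is countable.

By condensation, a countable $M\prec H(\omega_2)=L_{\omega_2}$ collapses to one of these $L_\beta$, with $\alpha=M\cap\omega_1$. If $e\in M$, it collapses to $e|(\alpha\times\omega)$. This gives (1).

For (2), let $M$ consist of the elements definable in $L_{\omega_2}$ from $p$. It is elementary because $L_{\omega_2}$ has a definable well-order. Every element of its collapse $L_\beta$ is definable there from one fixed parameter. Any $L_{\beta'}\models\mathrm{ZF}^-$ with $\beta'>\beta$ contains the satisfaction relation of $L_\beta$, and so sees that $\alpha$ is countable. Hence $\mathcal M_\alpha=L_\beta$. ∎

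### The construction

We build collections $\mathcal T_l$, $l\ge1$, of finite subsets of $\omega_1$. Initially each contains only $\emptyset$. At stage $\alpha$ we add sets with maximum $\alpha$.

If $\mathcal M_\alpha=\emptyset$, we do nothing. Otherwise $\alpha$ is a nonzero limit ordinal, and we fix the following, allowing repetitions in the enumerations:

- an increasing sequence $(\alpha_i)_{i<\omega}$ cofinal in $\alpha$;
- an enumeration $(e_r)_{r<\omega}$ of the functions $\alpha\times\omega\to\omega$ in $\mathcal M_\alpha$;
- an enumeration $(A_i,k_i,l_i)_{i<\omega}$ of all triples $(A,k,l)$ with $A\in\mathcal M_\alpha$, $A\subset\alpha$ and $0\le k<l<\omega$, arranged so that $k_i\le i$.

For $i=0,1,\dots$ in turn, choose, if possible, a set $F_{\alpha,i}\in\mathcal T_{l_i}$ such that:

- **(a)** $|F_{\alpha,i}|=k_i$ and $F_{\alpha,i}\subset A_i\setminus\alpha_i$;
- **(b)** $F_{\alpha,i}$ is disjoint from the sets $F_{\alpha,j}$ already chosen;
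- **(c)** $e_r(\cdot,i)$ is constant on $F_{\alpha,i}$ for every $r\le i$.

If such a set is chosen, add $F_{\alpha,i}\cup\{\alpha\}$ to $\mathcal T_{l_i}$. Otherwise leave $F_{\alpha,i}$ undefined.

Each $\mathcal T_l$ is closed under initial segments, and its members have at most $l$ points. Let $K$ be the family of all subsets of members of $\bigcup_l\mathcal T_l$.

**Claim 1.** *$K$ is compact.*

*Proof.* Suppose $\beta<\alpha$ both belong to $H\in\mathcal T_l$. Then $H\cap\alpha=F_{\alpha,i}$ for some $i$ with $l_i=l$ at stage $\alpha$. By (b), the pair $\{\beta,\alpha\}$ determines $i$, and hence $l$. So the members of $K$ containing a given pair have bounded size. ∎

**Claim 2.** *$K$ is not $\sigma$-bounded.*

*Proof.* Let $c:\omega_1\to\omega$. Take $M$ and $\alpha$ from Lemma 6.1(2), with $p=(c,(\mathcal T_l)_l)$. For fixed $l$, we prove the following by induction on $k\le l$:

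> Every $A\in M$ with $\alpha\in A\subset\omega_1$ contains a $k$-element member of $\mathcal T_l$.

The case $k=0$ is trivial. Assume the statement for some $k<l$, and take such an $A$. At stage $\alpha$, some $i$ satisfies $(A_i,k_i,l_i)=(A\cap\alpha,k,l)$. Each $e_r$ is the restriction of a function $\tilde e_r:\omega_1\times\omega\to\omega$ in $M$.

Choose $\xi<\alpha$ above $\alpha_i$ and above all points of the sets $F_{\alpha,j}$, $j<i$. The set
$$A'=\{\beta\in A\setminus\xi:\ \tilde e_r(\beta,i)=\tilde e_r(\alpha,i)\text{ for all }r\le i\}$$
contains $\alpha$. It belongs to $M$, because the finitely many values $\tilde e_r(\alpha,i)$ are integers.

By the induction hypothesis, $A'$ contains a $k$-element member of $\mathcal T_l$. By elementarity it contains one that belongs to $M$, and that one is a subset of $\alpha$. It satisfies (a)–(c), so $F_{\alpha,i}$ is defined. Then $F_{\alpha,i}\cup\{\alpha\}\subset A$ is a member of $\mathcal T_l$ with $k+1$ points. This completes the induction.

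Taking $A=c^{-1}(\{c(\alpha)\})\in M$ and $l$ arbitrary, we see that $c$ has an unbounded fibre. ∎

By Claim 1, $K$ is an Eberlein compact. By Claim 2, Lemmas 2.1(b) and 2.2, Proposition 3.1 and (F1), the space $C(K)$ is not SHG. So $K$ is not uniform Eberlein. In particular it is not metrizable, and its weight is $\aleph_1$.

**Claim 3.** *For any null sets $N_\gamma\subset[0,1]$, $\gamma<\omega_1$, and any $\varepsilon>0$, there are open sets $U_\gamma\supset N_\gamma$ with $\lambda(U_F)\le4\varepsilon$ for all $F\in K$.*

*Proof.* Choose open sets $V_\gamma\supset N_\gamma$ of measure at most $\varepsilon$. The Lebesgue measure algebra is separable, so there is $e:\omega_1\times\omega\to\omega$ with
$$e(\beta,i)=e(\gamma,i)\ \Longrightarrow\ \lambda(V_\beta\mathbin\triangle V_\gamma)\le\varepsilon/(i+1).$$
Let $C$ be a closed unbounded set for $e$ as in Lemma 6.1(1). The intervals $[\xi,\xi')$ between consecutive points of $C\cup\{0\}$ partition $\omega_1$ into countable *blocks*.

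We define integers $i(\alpha)$ as follows.

- If $\mathcal M_\alpha=\emptyset$, put $i(\alpha)=0$.
- If $\alpha\in C$, choose $i(\alpha)$ so that $e|(\alpha\times\omega)=e_{i(\alpha)}$ at stage $\alpha$. Whenever $i\ge i(\alpha)$ and $F_{\alpha,i}$ is defined, (c) and $|F_{\alpha,i}|\le i$ give $\lambda(V_{F_{\alpha,i}})\le2\varepsilon$.
- Otherwise $\alpha$ is not the first point of its block. By (a), we can choose $i(\alpha)$ so that every defined $F_{\alpha,i}$ with $i\ge i(\alpha)$ lies in the block of $\alpha$.

Since the $N_\gamma$ are null and the blocks are countable, there are open sets $N_\gamma\subset U_\gamma\subset V_\gamma$ such that $\lambda(U_\gamma)\le\varepsilon2^{-i(\gamma)}$ and the sum of the numbers $\lambda(U_\gamma)$ over each block is at most $\varepsilon$. In both nontrivial cases we obtain
$$\lambda(U_{F_{\alpha,i}\cup\{\alpha\}})\le3\varepsilon\quad\text{whenever }i\ge i(\alpha)\text{ and }F_{\alpha,i}\text{ is defined}.\tag{5}$$

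Let $H=\{\gamma_0<\dots<\gamma_m\}\in\mathcal T_l$. For each $q\le m$ we have $\{\gamma_0,\dots,\gamma_{q-1}\}=F_{\gamma_q,i_q}$ for some $i_q\ge q$. Let $r$ be the largest $q$ with $i_q\ge i(\gamma_q)$, or $r=-1$ if there is none.

By (5), the union of the sets $U_{\gamma_q}$ with $q\le r$ has measure at most $3\varepsilon$. For $q>r$ we have $i(\gamma_q)>i_q\ge q$, so $\lambda(U_{\gamma_q})\le\varepsilon2^{-q-1}$. Hence $\lambda(U_H)\le4\varepsilon$. ∎

**Claim 4.** *Every scalarly null $f:[0,1]\to C(K)$ is McShane integrable.*

*Proof.* For $F\in K$, the set $Z(F)=\{t:f(t)(F)\ne0\}$ is null. Only countably many $F$ have a given maximum $\gamma$, so
$$N_\gamma=\bigcup\{Z(F):\emptyset\neq F\in K,\ \max F=\gamma\}$$
is null.

Fix $\varepsilon>0$. By Claim 3, for each $k\ge1$ there are open sets $U^k_\gamma\supset N_\gamma$ and $O^k\supset Z(\emptyset)$ with
$$\lambda(O^k\cup U^k_F)\le\frac{\varepsilon}{k2^k}\qquad(F\in K).$$

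For each $t$, choose a positive integer $k(t)\ge\|f(t)\|$. By uniform continuity of $f(t)$ on $K$, choose a finite $a_t\subset\omega_1$ with
$$|f(t)(F)-f(t)(F\cap a_t)|\le\varepsilon\qquad(F\in K).$$
Among the finitely many sets $O^{k(t)}$ and $U_\gamma^{k(t)}$, $\gamma\in a_t$, take those that contain $t$, and let $\delta(t)$ be their intersection. If none contains $t$, put $\delta(t)=[0,1]$. This defines a gauge.

Suppose $f(t)(F\cap a_t)\neq0$. Then either $t\in Z(\emptyset)$, or $t\in N_\gamma$ for $\gamma=\max(F\cap a_t)$. In both cases $\delta(t)\subset O^{k(t)}\cup U_F^{k(t)}$.

Now let $E_i\subset\delta(t_i)$ be finitely many disjoint measurable sets, and let $F\in K$. Grouping the indices by the value of $k(t_i)$, we get
$$\Big|\sum_i\lambda(E_i)f(t_i)(F)\Big|\le\varepsilon+\sum_i\lambda(E_i)\,|f(t_i)(F\cap a_{t_i})|\le\varepsilon+\sum_{k\ge1}k\,\lambda(O^k\cup U^k_F)\le2\varepsilon .$$
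Taking the supremum over $F$ shows that $f$ is McShane integrable with integral $0$. ∎

Since $C(K)$ is WCG, Claim 4 and (F4) give $C(K)\in\mathcal U$. This proves Theorem D. ∎
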